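\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Fact}[thm]{Fact}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Definition}[thm]{Definition}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\forceA}{\mathbb{A}}
\newcommand{\forceP}{\mathbb{P}}
\newcommand{\forceQ}{\mathbb{Q}}
\newcommand{\forceR}{\mathbb{R}}
\newcommand{\forceS}{\mathbb{S}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\new}{\operatorname{new}}

\title{A Short Construction of a $\Sigma^1_4$ Wellorder\\ with the Nonstationary Ideal Saturated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Friedman and Hoffelner that, if $M_1^{\#}$ exists, then $M_1$ has a generic extension in which $\NS$ is $\aleph_2$-saturated and the reals have a lightface $\Sigma^1_4$ wellorder. Shelah's forcing for saturation is left unchanged and is followed by a finite support iteration of a single kind of $\sigma$-centered forcing. The same forcing can make $\NS$ $\Delta_1$-definable from $\omega_1$.
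\end{abstract}

\section*{Introduction}

A projective wellorder of the reals is typical of canonical inner models. Saturation of the nonstationary ideal, the statement that $P(\omega_1)/\NS$ has no antichain of size $\aleph_2$, is typical of universes with strong forcing axioms. M.~Foreman, M.~Magidor and S.~Shelah \cite{FMS} derived it from Martin's Maximum, and Shelah later forced it from one Woodin cardinal.

There is some tension between the two properties. If there is a measurable cardinal, then saturation refutes $\CH$ by a theorem of H.~Woodin \cite{W}, whereas a $\Sigma^1_3$ wellorder implies $\CH$ by a theorem of G.~Hjorth (see the introduction of \cite{H16}). One level higher there is a positive result. It appears in S.~Hoffelner's thesis \cite{H16} and in his paper with S.~D.~Friedman \cite{FH}.

\begin{thm}\label{main}
If $M_1^{\#}$ exists, then $M_1$ has a set generic extension in which $\NS$ is $\aleph_2$-saturated and the reals have a lightface $\Sigma^1_4$ wellorder.
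\end{thm}

The known proof inserts several forcings into Shelah's iteration. Reals are coded by triples of ordinals, using the method of A.~Caicedo and B.~Veli\v{c}kovi\'c \cite{CV}, which rests on set mapping reflection. All other triples are stabilized. The resulting information is then localized so that countable models can read it, and finally it is coded by reals.

Our proof starts from the observation that Shelah's iteration, if nothing is inserted, adds no unbounded real. We fix in $M_1$ a $\Sigma^1_3$ family of functions $f_\beta:\omega\to 2^{<\omega}$, $\beta<\omega_1$, which are simultaneously constant on long intervals. Since no unbounded real is added, these intervals still count as long in Shelah's model. Call $r\in 2^\omega$ \emph{marked} if there is an infinite $g\subseteq\omega$ such that, for each $\beta$, only finitely many $n\in g$ satisfy $f_\beta(n)\subset r$. This is a $\Sigma^1_4$ property as it stands. Any real can be marked by a $\sigma$-centered forcing, and the long intervals ensure that a finite support iteration of such forcings marks no other reals. So we just mark the pairs belonging to a wellorder.

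This removes the coding by ordinals, set mapping reflection and localization, and no mice have to be compared in the extension. Apart from textbook material we quote Shelah's theorem together with the basic theory of revised countable support, Steel's wellorder of the reals of $M_1$, and Martin--Solovay absoluteness. Everything else is proved below.

Several ideas are borrowed. The marking forcing is a form of the almost disjoint coding of R.~Jensen and R.~Solovay \cite{JS}. Making a set of reals projective by adding ccc witnesses for its members, and checking that no other witnesses appear, goes back to L.~Harrington \cite{Ha}. The plan of first obtaining saturation and then coding by ccc forcing is used by Hoffelner in \cite{H21,H25}, where the first step includes the coding of \cite{CV} and the second uses Suslin trees. Lemmas~\ref{bounding} and~\ref{saturation} are instances of known preservation arguments, credited where they occur.

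The other main result of \cite{H16} makes $\NS$ $\Delta_1$-definable while its restriction to a given stationary, co-stationary set is saturated. Hoffelner extended this to the full ideal in \cite{H21} and added the wellorder in \cite{H25}. Our forcing yields this last form with little extra work.

\begin{thm}\label{second}
The extension in Theorem~\ref{main} can be chosen to preserve stationary subsets of $\omega_1$ and to make $\NS$ $\Delta_1$-definable over $H(\omega_2)$ from the parameter $\omega_1$.
\end{thm}

Section~1 states the quoted results and shows that Shelah's forcing adds no unbounded real. Theorem~\ref{main} is proved in Section~2 and Theorem~\ref{second} in Section~3.

\section{Preliminaries}

For $h,d\in\omega^\omega$ we write $h\le d$ if $h(n)\le d(n)$ for all $n$. An extension of $V$ is \emph{bounding} if for each of its functions $h\in\omega^\omega$ there is $d\in V$ with $h\le d$. The letter $\theta$ always denotes a sufficiently large regular cardinal.

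\subsection{RCS-iterations and bounding}

A forcing $\forceP$ is \emph{semiproper} if for every countable $N\prec H(\theta)$ containing $\forceP$, every condition in $N$ has an \emph{$N$-semigeneric} extension, that is, one forcing $N[\dot G]\cap\omega_1=N\cap\omega_1$. Such forcings preserve stationary subsets of $\omega_1$. They are iterated with revised countable support (RCS). As usual, these iterations are understood to include enough L\'evy collapses to give each initial segment size $\aleph_1$ after finitely many further steps.

\begin{Fact}[Shelah {\cite[Chapter X]{Sh}}; see also \cite{Fu}]\label{rcs}
Let $(\forceP_\alpha:\alpha\le\lambda)$ be an RCS-iteration of semiproper forcings and let $G\subseteq\forceP_\lambda$ be generic.
\begin{enumerate}
\item For $\alpha<\beta\le\lambda$, the quotient $\forceP_\beta/G_\alpha$ is semiproper in $V[G_\alpha]$.
\item Let $\lambda$ be a limit ordinal. If $\lambda$ has countable cofinality in $V[G_\alpha]$ for some $\alpha<\lambda$, then $\forceP_\lambda/G_\alpha$ is equivalent to the inverse limit of the $\forceP_\beta/G_\alpha$, $\alpha<\beta<\lambda$. Otherwise every real of $V[G]$ lies in some $V[G_\alpha]$ with $\alpha<\lambda$.
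\end{enumerate}
\end{Fact}

The second item records the case distinction in the proof of the first. In its last case the limit is direct below a condition in $G$, and either $\lambda$ has cofinality $\omega_1$ in some $V[G_\alpha]$, or $\lambda$ is regular and the limit is $\lambda$-cc. Thus $\lambda$ has uncountable cofinality in $V[G]$, and countably many conditions deciding a given real can be found in one $G_\alpha$.

The next proof adapts Shelah's argument for proper bounding forcings \cite[Chapter VI]{Sh}. Under $\CH$, semigeneric conditions are enough to carry it out.

\begin{Lemma}\label{bounding}
Assume $\CH$. If $G$ is generic for an RCS-iteration whose iterands are semiproper and add no reals, then $V[G]$ is a bounding extension of $V$.
\end{Lemma}

\begin{proof}
Let $\vec d=(d_\gamma:\gamma<\omega_1)$ list $\omega^\omega\cap V$. We use induction on the length. By Fact~\ref{rcs}, only one case needs an argument: $V[G]$ extends some $V'=V[G_\alpha]$ by the full support limit $\forceR$ of an iteration $(\forceR_n,\dot\forceS_n:n<\omega)$ of separative semiproper forcings, and every $\forceR_n$-extension $V'[K_n]$ is a bounding extension of $V$. Work in $V'$, and fix $p_0\in\forceR$ and a name $\dot x$ for an element of $\omega^\omega$. It suffices to find $d\in\omega^\omega$ and a condition which forces that $p_0$ is in the generic filter and that $\dot x\le d$.

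In $V'[K_n]$ put $\forceR/K_n=\{p\in\forceR:p\res n\in K_n\}$. Say that $p\in\forceR/K_n$ \emph{allows} $h\in\omega^\omega$ if for every $k$ some extension of $p$ in $\forceR/K_n$ forces $\dot x\res k\le h\res k$. A descending sequence in $\forceR/K_n$ deciding all values of $\dot x$ shows that $p$ allows some function. Hence it allows a function from $V$.

Take a countable $N\prec H(\theta)$ containing the iteration, $\vec d$, $p_0$ and $\dot x$. Let $h_0\in N$ be allowed by $p_0$, and choose $d\ge h_0$ which eventually dominates $d_\gamma$ for all $\gamma\in N\cap\omega_1$. We build $q\in\forceR$ coordinate by coordinate, along with $\forceR_n$-names for $p_n$ and $h_n$, so that $q\res n$ forces:
\begin{enumerate}
\item $N[K_n]\cap\omega_1=N\cap\omega_1$ and $p_n,h_n\in N[K_n]$;
\item $p_n\in\forceR/K_n$ allows $h_n$, and $h_n\le d$;
\item $p_n$ extends all earlier $p_j$ and forces $\dot x\res n\le d\res n$.
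\end{enumerate}

For the step, work in $V'[K_n]$ with $q\res n\in K_n$. For each $m$ choose $p^m\le p_n$ in $\forceR/K_n$ forcing $\dot x\res m\le h_n\res m$. Then choose $s^m\le p^m(n)$ in $\forceS_n$ and $h^m\in V$ such that $s^m$ forces that $p^m$ allows $h^m$ in $V'[K_{n+1}]$. By the choice of $p^m$ we may take $h^m\res m=h_n\res m$. By elementarity we may take the sequence of these choices in $N[K_n]$.

The function $k\mapsto\max_{m\le k}h^m(k)$ lies in $N[K_n]$, so by (1) it is bounded by some $d_\gamma$ with $\gamma\in N$. Fix $m>n$ such that it is bounded by $d$ from $m$ on. Then $h^m(k)\le d(k)$ for $k\ge m$, and also for $k<m$, where $h^m$ agrees with $h_n$. Put $p_{n+1}=p^m$ and $h_{n+1}=h^m$, and let $q(n)\le s^m$ be $N[K_n]$-semigeneric. This maintains (1)--(3).

Let $K\subseteq\forceR$ be generic with $q\in K$. By (2) and (3), $p_n\res j\in K_j$ for all $n$ and $j$. As $\forceR$ is an inverse limit, every $p_n$ belongs to $K$. So $\dot x^K\le d$.
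\end{proof}

\subsection{What we use about $M_1$}

A wellorder $\trianglelefteq$ of the reals is a \emph{good $\Sigma^1_3$ wellorder} if it has order type $\omega_1$ and the relation $\{(z)_n:n\in\omega\}=\{y:y\trianglelefteq x\}$ between $z$ and $x$ is lightface $\Sigma^1_3$.

\begin{Fact}[Steel \cite{St}]\label{steel}
If $M_1^{\#}$ exists, then $M_1$ satisfies $\ZFC$ and has a Woodin cardinal and a good $\Sigma^1_3$ wellorder of its reals.
\end{Fact}

No other inner model theory is needed. A Woodin cardinal is a limit of measurable cardinals, so the following applies to every forcing of smaller size.

\begin{Fact}[Martin--Solovay \cite{MS}; see {\cite[\S15]{Ka}}]\label{ms}
If $\kappa$ is measurable, then forcings of size less than $\kappa$ do not change the truth value of any $\Sigma^1_3$ sentence.
\end{Fact}

\subsection{Shelah's model for $\NS$ saturated}

\begin{Fact}[Shelah {\cite[Chapter XVI]{Sh}}; see \cite{Sch} for this form]\label{shelah}
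Let $\delta$ be a Woodin cardinal. After adding a Cohen subset of $\delta$, there is an RCS-iteration $(\forceP_\alpha:\alpha\le\delta)$ such that:
\begin{enumerate}
\item each iterand is semiproper and adds no reals;
\item $|\forceP_\alpha|<\delta$ for $\alpha<\delta$, and $\forceP_\delta$ is a direct limit with the $\delta$-cc;
\item $\forceP_\delta$ forces that $\delta=\aleph_2$ and that $\NS$ is saturated.
\end{enumerate}
\end{Fact}

This is the usual iteration. The Cohen subset supplies a $\diamondsuit$-sequence. At each stage one seals the maximal antichain guessed by this sequence if the sealing forcing is semiproper, and uses a $\sigma$-closed collapse otherwise. Both forcings are $\omega$-distributive.

From now on $\delta$ is the Woodin cardinal of $M_1$, and $V$ is the extension of $M_1$ by a Cohen subset of $\delta$. No sets of rank below $\delta$ are added, so $V$ has a good $\Sigma^1_3$ wellorder $\trianglelefteq$, and $\delta$ is still a limit of measurable cardinals. We let $W=V[G]$ for a generic $G\subseteq\forceP_\delta$. Facts~\ref{rcs} and~\ref{shelah} and Lemma~\ref{bounding} give:
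\begin{enumerate}
\item[(W1)] In $W$, $\NS$ is saturated and $2^{\aleph_1}=\aleph_2=\delta$. Moreover $\omega_1$ and its stationary subsets are preserved from $M_1$ to $W$.
\item[(W2)] $W$ is a bounding extension of $V$.
\item[(W3)] Every element of $H(\omega_2)^W$ lies in some $V[G_\alpha]$ with $\alpha<\delta$.
\end{enumerate}

\section{$\NS$ saturated and a $\Sigma^1_4$ wellorder}

\subsection{The coding forcing}

Let $\vec d=(d_\gamma:\gamma<\omega_1)$ be the $\trianglelefteq$-increasing enumeration of $\omega^\omega\cap V$. We regard functions from $\omega$ to $2^{<\omega}$ as reals. A sequence of reals of countable length is coded by a wellorder of a subset of $\omega$ with a real attached to each point.

\begin{Lemma}\label{family}
In $V$ there is a sequence $\vec f=(f_\beta:\beta<\omega_1)$ of functions from $\omega$ to $2^{<\omega}$ with the following property.
\begin{itemize}
\item[$(\ast)$] Let $\gamma<\omega_1$, let $e\subseteq\omega_1\setminus\gamma$ be finite, and let $u_\beta\in2^{<\omega}$ for $\beta\in e$. Then there are infinitely many $n$ such that, for all $\beta\in e$, $f_\beta$ is constantly $u_\beta$ on $[n,n+d_\gamma(n)]$.
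\end{itemize}
Moreover, the set of codes for proper initial segments of $\vec f$ is defined in $V$ by a lightface $\Sigma^1_3$ formula $\varphi$.
\end{Lemma}

\begin{proof}
At stage $\alpha$ we meet the countably many instances of $(\ast)$ with $\max e=\alpha$. For each of them, infinitely many $n$ work for $e\setminus\{\alpha\}$ by induction. The functions which are constantly $u_\alpha$ on $[n,n+d_\gamma(n)]$ for infinitely many of these $n$ form a dense $G_\delta$ set. By the Baire category theorem some function meets all the requirements of stage $\alpha$. Let $f_\alpha$ be the $\trianglelefteq$-least one.

The formula $\varphi(z)$ says that $z$ is a code, with reals $f_j$ attached to its points $j$, and that there are distinct reals $d_j$ such that for every point $j$:
\begin{itemize}
\item the $d_i$ with $i\le_z j$ are exactly the reals $\trianglelefteq d_j$;
\item there is a list of the reals $\trianglelefteq f_j$, and $f_j$ is the unique real on this list which meets the requirements of stage $j$.
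\end{itemize}
The requirements are arithmetical in these data and $\trianglelefteq$ is good. So $\varphi$ is $\Sigma^1_3$.
\end{proof}

The sequences $\vec d$ and $\vec f$ stay fixed. Note that $(\ast)$ remains true in every extension of $V$ with the same $\omega_1$. In such an extension we make the following definitions. For $s\subseteq t$ in $2^{<\omega}$ we write
\[\new(s,t)=\{i:|s|\le i<|t|\text{ and }t(i)=1\}.\]

\begin{Definition}
For $r\in2^\omega$ and $g\subseteq\omega$ let
\[X(r,g)=\{\beta<\omega_1: f_\beta(n)\subset r\text{ for only finitely many }n\in g\}.\]
The real $r$ is \emph{marked} if $X(r,g)=\omega_1$ for some infinite $g$.

For $X\subseteq\omega_1$, the forcing $\forceA(r,X)$ consists of the pairs $(s,e)$, where $s\in2^{<\omega}$ is the \emph{stem} and $e\subseteq X$ is finite. We let $(t,e')\le(s,e)$ if $s\subseteq t$, $e\subseteq e'$, and $f_\beta(i)\not\subset r$ for all $\beta\in e$ and $i\in\new(s,t)$.
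\end{Definition}

Theorem~\ref{main} uses only the case $X=\omega_1$.

\begin{Lemma}\label{generic}
$\forceA(r,X)$ adds an infinite $g\subseteq\omega$ with $X(r,g)=X$. In particular, $\forceA(r,\omega_1)$ makes $r$ marked.
\end{Lemma}

\begin{proof}
Let $g$ be the set whose characteristic function is the union of the stems in the generic filter. Any $\beta\in X$ can be added to the second coordinate of a condition, so $X\subseteq X(r,g)$. Given $(s,e)$, property $(\ast)$ with $\gamma=0$ gives arbitrarily large $n$ with $f_\beta(n)\not\subset r$ for all $\beta\in e$. We may then extend $s$ by zeros and a single $1$ at $n$, so $g$ is infinite. For $\alpha\notin X$ we can also require $f_\alpha(n)\subset r$, so $\alpha\notin X(r,g)$.
\end{proof}

\subsection{Coding many reals}

A \emph{coding iteration} is a finite support iteration $\forceQ\in W$ of length $\omega_2$ with iterands of the form $\forceA(\dot r_\xi,\dot X_\xi)$. In this and the next two subsections, $\forceQ$ is any coding iteration and $H\subseteq\forceQ$ is generic over $W$.

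Passing to the usual dense set, we take a condition $p$ to be a finite function whose values are actual pairs $p(\xi)=(s^p_\xi,e^p_\xi)$, with $p\res\xi\Vdash e^p_\xi\subseteq\dot X_\xi$. Appending zeros to stems always gives an extension. We say that $q$ \emph{respects} $p$ if for every $\xi\in\dom p\cap\dom q$ we have $s^p_\xi\subseteq s^q_\xi$ and
\[q\Vdash f_\beta(i)\not\subset\dot r_\xi\qquad\text{for all }\beta\in e^p_\xi\text{ and }i\in\new(s^p_\xi,s^q_\xi).\]
Every extension of $p$ respects $p$.

\begin{Lemma}\label{merge}
If $q$ respects $p$, then $p$ and $q$ are compatible. In particular, conditions whose stems agree on their common domain are compatible, and $\forceQ$ is ccc.
\end{Lemma}

\begin{proof}
Define $p^*$ on $\dom p\cup\dom q$ by taking, in each coordinate, the union of the stems and the union of the finite sets. Any statement $f_\beta(i)\not\subset\dot r_\xi$ forced by $q$ is already forced by $q\res\xi$. By induction on $\xi$ it follows that $p^*\res\xi$ is a condition below both $p\res\xi$ and $q\res\xi$. The ccc follows from the $\Delta$-system lemma.
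\end{proof}

The next lemma is the main step of the proof.

\begin{Lemma}\label{exact}
Every real which is marked in $W[H]$ is one of the $r_\xi$.
\end{Lemma}

\begin{proof}
Work in $W$. Suppose that some condition forces that $\dot g$ is infinite, that $X(\dot r,\dot g)=\omega_1$, and that $\dot r\ne\dot r_\xi$ for all $\xi$. Let $N\prec H(\theta)$ be countable and contain $\forceQ$, $(\dot r_\xi:\xi<\omega_2)$, $\dot r$, $\dot g$ and $\vec d$. Put $\alpha=N\cap\omega_1$. Extend the given condition to some $p$ such that, for some $k\in\omega$,
\begin{equation}\label{avoid}
p\Vdash f_\alpha(m)\not\subset\dot r\text{ for all }m\in\dot g\setminus k.
\end{equation}
We shall find a condition in $N$ which respects $p$ and forces the opposite.

Let $a=\dom p\cap N$. As $a$ is finite, there are $p'\le p$ and $u\in2^{<\omega}$ such that $p'$ forces $u\subset\dot r$ and $u\not\subset\dot r_\xi$ for all $\xi\in a$. For $\xi\in a$ put $t_\xi=s^{p'}_\xi$ and
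\[B_\xi=\{u\}\cup\{f_\beta(i):\beta\in e^p_\xi,\ i\in\new(s^p_\xi,t_\xi)\}.\]
This is a finite set of strings, so it belongs to $N$. The following statements about a condition $q$ have all their parameters in $N$ and are true of $p'$.
\begin{enumerate}
\item[(a)] $a\subseteq\dom q$, and $s^q_\xi=t_\xi$ and $e^q_\xi\supseteq e^p_\xi\cap N$ for $\xi\in a$.
\item[(b)] $q$ forces that $\dot g$ is infinite and that $u\subset\dot r$.
\item[(c)] $q$ forces $v\not\subset\dot r_\xi$ for all $\xi\in a$ and $v\in B_\xi$.
\end{enumerate}
By elementarity we can fix such a $q$ in $N$.

For each $n$, append zeros to the stems of $q$ until they have length at least $n$, and extend the result to a condition $q_n$ forcing $m_n\in\dot g$ for some $m_n\ge n$. Let $h(n)$ be the maximum of $m_n$ and the lengths of the stems of $q_n$. We take these sequences in $N$. By (W2) and elementarity, $h\le d_\gamma$ for some $\gamma<\alpha$. The finite set
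\[e=\{\alpha\}\cup\bigcup_{\xi\in a}(e^p_\xi\setminus N)\]
lies above $\gamma$. So $(\ast)$ gives $n\ge k$ such that
\begin{equation}\label{constant}
f_\beta(i)=u\qquad\text{for all }\beta\in e\text{ and }n\le i\le h(n).
\end{equation}

We check that $q_n$ respects $p$. Since $q_n\in N$, the common domain of the two conditions is $a$. Let $\xi\in a$, $\beta\in e^p_\xi$ and $i\in\new(s^p_\xi,s^{q_n}_\xi)$. In each of the following cases $q_n$ forces $f_\beta(i)\not\subset\dot r_\xi$.
\begin{itemize}
\item If $i<|t_\xi|$, then $f_\beta(i)\in B_\xi$, and (c) applies.
\item If $i\ge|t_\xi|$ and $\beta\in N$, then $\beta\in e^q_\xi$ by (a), and $q_n$ respects $q$.
\item If $i\ge|t_\xi|$ and $\beta\notin N$, then $i\ge n$ because of the appended zeros, and $i<h(n)$. So $f_\beta(i)=u$ by \eqref{constant}, and (c) applies.
\end{itemize}
By Lemma~\ref{merge}, $q_n$ is compatible with $p$. But $q_n$ forces $m_n\in\dot g\setminus k$, and by \eqref{constant} and (b) it forces $f_\alpha(m_n)=u\subset\dot r$. This contradicts \eqref{avoid}.
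\end{proof}

\subsection{$\NS$ remains $\aleph_2$-saturated}

The following is a special case of the generic ultrapower argument of J.~Baumgartner and A.~Taylor \cite{BT}.

\begin{Lemma}\label{saturation}
$\NS$ is saturated in $W[H]$.
\end{Lemma}

\begin{proof}
Work in $W$, and suppose that $p$ forces $(\dot S_i:i<\omega_2)$ to be stationary sets with pairwise nonstationary intersections. Let $T_i$ be the stationary set of those $\alpha$ for which some condition below $p$ forces $\alpha\in\dot S_i$. For $\alpha\in T_i$ choose such a condition, and let $\sigma_{i,\alpha}$ be the finite partial function from $\omega_2$ to $2^{<\omega}$ which lists its stems. For $i\ne j$ the ccc gives a club $C_{ij}\in W$ which $p$ forces to be disjoint from $\dot S_i\cap\dot S_j$. By Lemma~\ref{merge}, $\sigma_{i,\alpha}$ and $\sigma_{j,\alpha}$ are incompatible functions whenever $\alpha\in T_i\cap T_j\cap C_{ij}$.

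Since $P(\omega_1)/\NS$ has the $\aleph_2$-cc, it has a generic ultrafilter $U$ for which $I=\{i:T_i\in U\}$ is unbounded in $\omega_2^W$. Otherwise a single bound for $I$ would be forced, although each $T_i$ forces $i\in I$. The chain condition also keeps $\omega_2^W$ regular, so $I$ is uncountable in $W[U]$.

For $i\in I$ let $\sigma_i$ be represented by $\alpha\mapsto\sigma_{i,\alpha}$ in the ultrapower of $W$ by $U$. As $U$ is countably complete for sequences from $W$, $\sigma_i$ is a genuinely finite function with values in $2^{<\omega}$. By \L o\'s's theorem the $\sigma_i$ are pairwise incompatible. This contradicts the $\Delta$-system lemma in $W[U]$.
\end{proof}

\subsection{The definability of the marked reals}

\begin{Lemma}\label{definable}
In $W[H]$ the formula $\varphi$ still defines the set of codes for proper initial segments of $\vec f$. Hence the set of marked reals is lightface $\Sigma^1_4$.
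\end{Lemma}

\begin{proof}
We first show that every $\Pi^1_3$ sentence true in $V$ is true in $W[H]$. Write the sentence as $\forall x\,\psi(x)$ with $\psi$ a $\Sigma^1_2$ formula, and let $x\in W[H]$ be a real. By the ccc, $x$ has a nice $\forceQ_\xi$-name for some $\xi<\omega_2$. This name and $\forceQ_\xi$ belong to $H(\omega_2)^W$, so by (W3) they belong to some $V[G_\alpha]$ with $\alpha<\delta$. Then $x\in V[G_\alpha][H_\xi]$, which is an extension of $V$ by a forcing of size less than $\delta$. There $\psi(x)$ holds by Fact~\ref{ms}, and it persists to $W[H]$.

We apply this to the $\Pi^1_3$ sentence
\begin{quote}
any two reals satisfying $\varphi$ code sequences of countable ordinal length, one of which is an initial segment of the other.
\end{quote}
Every proper initial segment of $\vec f$ has a code in $V$, and this code satisfies $\varphi$ in $W[H]$ by Shoenfield absoluteness. Since $\omega_1$ is preserved, a real satisfying $\varphi$ in $W[H]$ can be compared with a longer such code. It therefore codes a proper initial segment of $\vec f$. Conversely, the definition of $\varphi(z)$ depends only on the sequence coded by $z$, so all codes for these segments satisfy $\varphi$.

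Now $r$ is marked if and only if there is an infinite $g\subseteq\omega$ such that
\[\forall z\,\bigl(\varphi(z)\rightarrow\{n\in g:f(n)\subset r\}\text{ is finite for each $f$ listed in }z\bigr).\]
The displayed formula is $\Pi^1_3$.
\end{proof}

\subsection{The iteration for the wellorder}

For $x,y\in2^\omega$ let $\langle x,y\rangle=(0,x(0),y(0),x(1),y(1),\dots)$. The initial $0$ leaves room for the next section.

\begin{proof}[Proof of Theorem~\ref{main}]
We define a coding iteration over $W$. By (W1) and the ccc, the usual bookkeeping provides at each stage $\xi<\omega_2$ two reals $x_\xi,y_\xi\in 2^\omega\cap W[H_\xi]$, in such a way that every pair from the final model occurs as some $(x_\xi,y_\xi)$.

In the final model let $x\preceq y$ if the first occurrence of $x$ in $(x_\xi:\xi<\omega_2)$ is no later than that of $y$. This is a wellorder of $2^\omega$. Whether $x_\xi\preceq y_\xi$ can be read off from $y_\xi$ and $(x_\eta:\eta\le\xi)$, so it is known at stage $\xi$. At that stage we force with $\forceA(r_\xi,\omega_1)$, where
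\[r_\xi=\begin{cases}\langle x_\xi,y_\xi\rangle&\text{if }x_\xi\preceq y_\xi,\\ \langle y_\xi,x_\xi\rangle&\text{otherwise.}\end{cases}\]
A marked real stays marked, with the same witness. So Lemmas~\ref{generic} and~\ref{exact} show that in $W[H]$
\[x\preceq y\quad\text{if and only if}\quad\langle x,y\rangle\text{ is marked.}\]
Thus $\preceq$ is lightface $\Sigma^1_4$ by Lemma~\ref{definable}, and $\NS$ is saturated by Lemma~\ref{saturation}.
\end{proof}

\section{$\NS$ is $\Delta_1$-definable. Final remarks}

Let $\mathbf 1\in2^\omega$ be constantly $1$. For $g\subseteq\omega$ let $g^*$ be the sequence $(1,0)$ followed by the characteristic function of $g$. The reals $\langle x,y\rangle$, $g^*$ and $\mathbf 1$ are told apart by their first two digits.

\begin{proof}[Proof of Theorem~\ref{second}]
After each step of the iteration above we insert two more. The bookkeeping now also provides a set $S\subseteq\omega_1$, which we replace by $\omega_1$ if it is nonstationary. We force with $\forceA(\mathbf 1,S)$, obtaining $g$ with $X(\mathbf 1,g)=S$, and then with $\forceA(g^*,\omega_1)$. Since $2^{\aleph_1}=\aleph_2$ in $W$, we can arrange that every subset of $\omega_1$ in the final model is provided at some stage.

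This is again a coding iteration, so the conclusion of Theorem~\ref{main} holds in $W[H]$ as before. The iteration and its tails are ccc and hence preserve stationary sets. By Lemmas~\ref{generic} and~\ref{exact}, a set $S\subseteq\omega_1$ is stationary in $W[H]$ if and only if
\[\exists g,g'\subseteq\omega\ \bigl(X(\mathbf 1,g)=S\ \land\ g'\text{ is infinite}\ \land\ X(g^*,g')=\omega_1\bigr).\]
This is $\Sigma_1$ in the parameters $\vec f$ and $\omega_1$.

It remains to eliminate $\vec f$. It is the unique sequence $F$ of length $\omega_1$ for which there is a transitive model $M$ of $\ZFC^-$ with $\omega_1,F\in M$ and
\[M\models\text{every proper initial segment of $F$ has a code satisfying }\varphi.\]
Indeed, for $F=\vec f$ we can take a transitive $M\prec H(\omega_2)$ of size $\aleph_1$ containing $\vec f$. Conversely, $\Sigma^1_3$ statements true in such an $M$ are true in $W[H]$ by Shoenfield absoluteness, so $F=\vec f$ by Lemma~\ref{definable}.

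Hence stationarity is $\Sigma_1$ over $H(\omega_2)$ in the parameter $\omega_1$. So is nonstationarity, which is witnessed by a club.
\end{proof}

We close with two remarks. First, all that we used about $M_1$ is Fact~\ref{steel}. Both theorems therefore hold over any model of $\ZFC$ with a Woodin cardinal and a good $\Sigma^1_3$ wellorder.

Second, the continuum can be made large. Let the coding iteration have length $\lambda$, where $\lambda=\lambda^{\aleph_1}$ is regular in $W$, so that $2^{\aleph_0}=\lambda$ in $W[H]$. Apart from the bookkeeping, the length $\omega_2$ was used only in Lemma~\ref{definable}, to capture each real by a complete suborder of size $\aleph_1$. Given a nice name $\dot x$, take $M\prec H(\theta)$ of size $\aleph_1$ with $\omega_1\cup\{\forceQ,\dot x\}\subseteq M$. For any $p\in\forceQ$, elementarity gives a condition $\bar p\in M$ which agrees with $p$ on $\dom p\cap M$, and every extension of $\bar p$ in $M$ respects $p$. So $\forceQ\cap M$ is a complete suborder of $\forceQ$, and (W3) applies to copies of $\forceQ\cap M$ and $\dot x$ in $H(\omega_2)$. The rest of the proof is unchanged.

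\begin{thebibliography}{99}

\bibitem{BT} J.~Baumgartner and A.~Taylor, \emph{Saturation properties of ideals in generic extensions II}, Trans. Amer. Math. Soc. 271 (1982), 587--609.

\bibitem{CV} A.~Caicedo and B.~Veli\v{c}kovi\'c, \emph{The bounded proper forcing axiom and well orderings of the reals}, Math. Res. Lett. 13 (2006), 393--408.

\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters I}, Ann. of Math. 127 (1988), 1--47.

\bibitem{FH} S.~D.~Friedman and S.~Hoffelner, \emph{A $\Sigma^1_4$ wellorder of the reals with $\NS$ saturated}, J. Symb. Log. 84 (2019), no.~4.

\bibitem{Fu} U.~Fuchs, \emph{Donder's version of revised countable support}, arXiv:math/9207204.

\bibitem{Ha} L.~Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic 12 (1977), 1--24.

\bibitem{H16} S.~Hoffelner, \emph{Projective Wellorders and the Nonstationary Ideal}, thesis, 2016, arXiv:1610.04039.

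\bibitem{H21} S.~Hoffelner, \emph{NS saturated and $\Delta_1$-definable}, J. Symb. Log. 86 (2021), arXiv:1701.07230.

\bibitem{H25} S.~Hoffelner, \emph{$\NS$ saturated, $\Delta_1(\{\omega_1\})$-definable and a $\Delta^1_4$-definable well-order of the reals}, arXiv:2507.01183.

\bibitem{JS} R.~Jensen and R.~Solovay, \emph{Some applications of almost disjoint sets}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem{Ka} A.~Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2003.

\bibitem{MS} D.~A.~Martin and R.~Solovay, \emph{A basis theorem for $\Sigma^1_3$ sets of reals}, Ann. of Math. 89 (1969), 138--159.

\bibitem{Sch} R.~Schindler, \emph{On $\NS$ being saturated}, online notes.

\bibitem{Sh} S.~Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{St} J.~Steel, \emph{Projectively well-ordered inner models}, Ann. Pure Appl. Logic 74 (1995), 77--104.

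\bibitem{W} W.~H.~Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, de Gruyter, 1999.

\end{thebibliography}

\end{document}
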